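\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Loss}{\mathrm{Loss}}

\title[Optimal recovery of solitons, breathers and rogue waves]{Optimal Recovery of Soliton, Breather and Rogue Wave Solutions of the Nonlinear Schr\"odinger Equation from Noisy Data by a Neural Network with Physical Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Physics-informed neural networks have been observed to reconstruct solitons, breathers and low-order rogue waves of the nonlinear Schr\"odinger equation from exact initial-boundary data. In this paper we determine the best accuracy that any method can reach from $N$ noisy samples of such data, and we show that a network with a modified loss reaches it. For the equation $iq_t+\alpha q_{xx}+\beta|q|^2q=0$ on a time window of length $T$, noise variance $\sigma^2$, and analytic data with Bernstein parameter $\rho$ in time, the minimax squared $L^2$ error is asymptotic to
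\[
\frac{8\sqrt\alpha}{3\pi}\,\mathrm B\Big(\frac58,\frac98\Big)^2\,\frac{\sigma^2}{N}\Big(\frac{T\log N}{2\log\rho}\Big)^{3/2},
\]
where $\mathrm B$ is the Beta function. The lower bound holds near every solution and allows adaptive sampling. The constant depends neither on the nonlinearity nor on the amplitude of the wave. The optimal sampling times follow the $\mathrm{Beta}(5/8,9/8)$ law, and uniformly distributed times lose a factor of about $1.72$. The upper bound needs only a small training loss, with no smoothness bound on the network. For multi-solitons, breathers and rogue waves of every order, a number of neurons polynomial in $\log N$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation governs wave envelopes in optical fibers, deep water, plasmas and Bose--Einstein condensates. Its focusing form is integrable. It has multi-solitons and their bound states \cite{Yang}, as well as rational rogue waves of every order \cite{Per,Akh,OY}. In an experiment such a wave is known only through finitely many inexact measurements, often taken at the edge of the region of interest. Since the background of a rogue wave is unstable, it is natural to ask how much of the measurement error reaches the interior.

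Physics-informed neural networks (PINNs) \cite{RPK} fit the measurements and penalize the residual of the equation at the same time. Pu, Li and Chen \cite{PLC} used them to recover the one- and two-soliton solutions, a breather and the first two rogue waves from about one hundred exact initial-boundary values. Their relative errors lie between $3\times10^{-4}$ and $6\times10^{-2}$. They saw no clear dependence of the error on the number of data points, and they left the effect of noise as an open problem. Later numerical work has refined the training \cite{SZ} and has tested parameter identification under noise \cite{Est}.

On the theoretical side, Alejo, Cossetti, Fanelli, Mu\~noz and Valenzuela \cite{ACFMV} proved error bounds for NLS networks on the line, for exact data and under a priori bounds on the network. Bonito, DeVore, Petrova and Siegel \cite{BDPS} showed for elliptic problems that a loss with the correct boundary norm gives optimal recovery rates. With noise, Zhao and Lu \cite{ZL} obtained near-minimax rates for elliptic equations. Doum\`eche \cite{Dou} obtained minimax rates for interior observations and constant-coefficient elliptic or hyperbolic equations, together with a general lower bound. Efficient estimation of a directly observed analytic function is classical \cite{GLT,Ibr}. We know of no earlier minimax rate, constant or optimal design for the initial-boundary value problem of a nonlinear dispersive equation.

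We obtain all three for the NLS equation. The difficulty is that the map from Dirichlet data to the solution is unbounded in $L^2$, as Bona, Sun and Zhang showed \cite{BSZ}. A small mean square misfit on the boundary is therefore not enough, and one must follow how noise resonates with the modes of the interval. The main step is to show that the linearized boundary-to-solution map is a phase rotation of the free one, up to an operator that \emph{is} bounded in $L^2$. This is a boundary counterpart of the smoothing after a phase rotation known for the periodic problem \cite{ET}. We also borrow the stability of polynomial least squares \cite{CDL}, the van Trees inequality \cite{GL}, and the approximation of polynomials by finite differences of an activation function \cite{Pin}.

The rest of the paper proceeds as follows. Section 2 describes the method and states the main theorem. Section 3 studies the dynamics of the error, and Section 4 proves the theorem. Section 5 applies it to solitons and breathers, and Section 6 to rogue waves. Section 7 concludes. No numerical experiments are reported.

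\section{Method}

Let $I=(0,L)$ and $Q=I\times(0,T)$. For $\alpha>0$ and $\beta\in\mathbb R$ we consider
\begin{equation}\label{nls}
F[q]:=iq_t+\alpha q_{xx}+\beta|q|^2q=0\quad\text{in }Q .
\end{equation}
Put $Y=C^1([0,T];L^2(I))\cap C([0,T];H^2(I))$, which is an algebra of bounded functions. Fix $\rho,\rho_0>1$. The Bernstein ellipse of parameter $\rho$ of a segment is the open ellipse with foci at its ends whose semi-axes add up to $\rho$ times its half-length. Let $\cA(M)$ be the set of solutions of \eqref{nls} with $\|q\|_Y\le M$ such that:
\begin{itemize}
\item the lateral traces $g_0=q(0,\cdot)$ and $g_L=q(L,\cdot)$ extend holomorphically to the ellipse of parameter $\rho$ of $[0,T]$;
\item the initial trace $\varphi=q(\cdot,0)$ extends holomorphically to the ellipse of parameter $\rho_0$ of $[0,L]$;
\item the three extensions are bounded by $M$.
\end{itemize}

We observe
\[
y_i=q(z_i)+\sigma\xi_i,\qquad i=1,\dots,N,
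\]
at points $z_i$ of the initial segment or of the two lateral sides. Here $\sigma>0$ is fixed, and the $\xi_i$ are independent circular complex Gaussians with $\E|\xi_i|^2=1$. A \emph{design} is any rule for choosing the $z_i$. It may be random and may use the earlier observations.

Let $0<b<1$, and let $p$ be a probability density on $(0,T)$ with $\inf p>0$. The \emph{$(b,p)$-design} draws $n=\lfloor bN/2\rfloor$ times with density $p$ on each lateral side, and $N-2n$ uniform points on the initial segment, all independently.

The estimator has two steps. First let
\begin{equation}\label{deg}
m=\Big\lceil\frac{\log N+\sqrt{\log N}}{2\log\rho}\Big\rceil ,
\end{equation}
and define $m_0$ in the same way from $\rho_0$. Let $\hat g_0,\hat g_L$ be least squares polynomials of degree at most $m$ for the lateral observations, and $\hat\varphi$ one of degree at most $m_0$ for the initial observations. Then train a $\tanh$ network $U=u+iv$, of any architecture, on
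\begin{equation}\label{loss}
\Loss(U)=\|F[U]\|^2_{L^2(Q)}+\|U(\cdot,0)-\hat\varphi\|^2_{L^2(I)}+\sum_{x\in\{0,L\}}\|U(x,\cdot)-\hat g_x\|^2_{H^1(0,T)} .
\end{equation}
The first term is the residual term of \cite{PLC} in integral form. The changes are the polynomial targets and the time derivative on the boundary. Every term involves only known functions, so it can be evaluated to any accuracy without further measurements.

We call $U$ \emph{accepted} if $\Loss(U)\le1/N$ and $\|U\|_{L^2(Q)}\le N$. The second condition is only a safeguard against exceptional samples. The \emph{network estimator} $\hat q$ is any measurable choice of an accepted network, with $\hat q=0$ if there is none. It uses neither $\sigma$ nor $M$.

To state the result, put
\[
\omega(s)=s(T-s),\qquad c_\alpha=\frac{2\sqrt\alpha}{3\pi},\qquad
\cK(p)=\int_0^T\frac{(T-s)\,\omega(s)^{-3/4}}{p(s)}\,ds,\qquad
\cR_N=\frac{\sigma^2}{N}\Big(\frac{\log N}{2\log\rho}\Big)^{3/2}.
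\]
By the Cauchy--Schwarz inequality, $\cK$ is minimized by the density
\begin{equation}\label{pstar}
p_*(s)\propto s^{-3/8}(T-s)^{1/8},\qquad \cK(p_*)=T^{3/2}\,\mathrm B(5/8,9/8)^2 .
\end{equation}

\begin{theorem}\label{main}
Let $q_*\in\cA(M')$ with $M'<M$. Let $\varepsilon>0$ and $\cU=\{q\in\cA(M):\|q-q_*\|_Y\le\varepsilon\}$.

\emph{(a)} Under the $(b,p)$-design, the network estimator satisfies
\[
\limsup_{N\to\infty}\ \cR_N^{-1}\sup_{q\in\cA(M)}\E\|\hat q-q\|^2_{L^2(Q)}\le 4c_\alpha\cK(p)/b .
\]
If $q\in\cA(M)$ is real analytic on $\overline Q$, the bound for this $q$ remains true when only networks with one hidden layer of at most $(\log N)^{c}$ neurons are considered. Here $c$ is an absolute constant.

\emph{(b)} Under the $(b,p)$-design, every sequence of estimators $\tilde q$ satisfies
\[
\liminf_{N\to\infty}\ \cR_N^{-1}\sup_{q\in\cU}\E\|\tilde q-q\|^2_{L^2(Q)}\ge 4c_\alpha\cK(p)/b .
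\]
Under an arbitrary sequence of designs, the same limit is at least $4c_\alpha\cK(p_*)$.

\emph{(c)} Both for $\mathcal C=\cU$ and for $\mathcal C=\cA(M)$,
\[
\inf_{\text{design},\ \tilde q}\ \sup_{q\in\mathcal C}\E\|\tilde q-q\|^2_{L^2(Q)}\sim
\frac{8\sqrt\alpha}{3\pi}\,\mathrm B\Big(\frac58,\frac98\Big)^2\frac{\sigma^2}{N}\Big(\frac{T\log N}{2\log\rho}\Big)^{3/2},
\]
and network estimators attain this asymptotic value.
\end{theorem}

The traces themselves can be estimated with squared error of order $N^{-1}\log N$. The extra factor $\sqrt{\log N}$ is the unavoidable cost of passing to the interior. Informally, a polynomial of degree $m$ carries frequencies up to $m/\sqrt{\omega(s)}$ at time $s$. It therefore excites about $\sqrt m$ modes of the interval, and the $k$th mode amplifies the variance by a factor proportional to $k^2$.

Below, constants $C$ may depend on $\alpha,\beta,L,T,\rho,\rho_0,M,\sigma,b,p$. They are uniform in $N$ and in $q\in\cA(M)$ unless we say otherwise. A norm without a subscript is the $L^2$ norm on the relevant segment.

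\section{Error dynamics of the nonlinear Schr\"odinger equation}

\subsection{The linearized equation}

Write $D=i\partial_t+\alpha\partial_x^2$ and
\[
e_k=\sqrt{2/L}\,\sin(\pi kx/L),\qquad \lambda_k=\alpha(\pi k/L)^2,\qquad \kappa_k=\alpha\sqrt{2/L}\,\pi k/L,\qquad k\ge1 .
\]
A subscript $k$ on a function denotes its coefficient along $e_k$. For a pair $h=(h_0,h_L)\in H^1(0,T)^2$ put
\[
h^{(k)}=h_0-(-1)^kh_L,\qquad \ell_h=(1-x/L)h_0+(x/L)h_L .
\]
We say that $w\in C([0,T];L^2)$ solves $Dw=G$ with lateral values $h$ if
\begin{equation}\label{weak}
iw_k'-\lambda_kw_k+\kappa_kh^{(k)}=G_k\qquad(k\ge1).
\end{equation}
For $w\in Y$ this follows from the equation by integration by parts. No compatibility at the corners is required. The solution $Sh$ with $G=0$ and zero initial value has coefficients
\begin{equation}\label{free}
(Sh)_k(t)=i\kappa_ke^{-i\lambda_kt}\int_0^te^{i\lambda_ks}h^{(k)}(s)\,ds .
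\end{equation}

For $q\in\cA(M)$ put $V=2\beta|q|^2$ and $W=\beta q^2$. Then
\[
F[q+w]=\cL w+\cN(w),\qquad \cL w=Dw+Vw+W\bar w,\qquad \cN(w)=\beta(2q|w|^2+\bar qw^2+|w|^2w).
\]
We use the norms $\|w\|_{X_t}=\sup_{s\le t}\|w(s)\|+\|w\|_{L^4(I\times(0,t))}$, and $X=X_T$.

\begin{lemma}\label{lin}
The problem $\cL w=G_1+G_2$ with initial value $w^0$ and lateral values $h$ has a unique solution. For $t\le T$,
\[
\|w\|_{X_t}\le C\big(\|w^0\|+\|h\|_{H^1}+\|G_1\|_{L^1(0,t;L^2)}+\|G_2\|_{L^{4/3}(I\times(0,t))}\big).
\]
Only the $L^\infty$ bounds of $V$ and $W$ are used.
\end{lemma}

\begin{proof}
First let $V=W=0$. Subtracting $\ell_h$ and extending oddly in $x$ reduces the problem to the periodic one. The free periodic flow maps $L^2$ boundedly into space-time $L^4$ on bounded time intervals \cite{Bou}. Duality and the Christ--Kiselev lemma \cite{CK}, which applies since $4/3<4$, give the bound for $G_2$. Minkowski's inequality gives the bound for $G_1$. In general $Vw+W\bar w$ is a source of the first kind, with norm at most $C\int_0^t\|w\|\,ds$. Picard iteration and Gronwall's inequality finish the proof.
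\end{proof}

Let $\cS h$ denote the solution of $\cL w=0$ with zero initial value and lateral values $h$. The operator $\cS$ is real-linear.

\subsection{The loss controls the error}

From now on $\eta=\hat\varphi-\varphi$ and, for the estimator, $h=(\hat g_0-g_0,\hat g_L-g_L)$.

\begin{lemma}\label{stab}
There is $\delta_0>0$ with the following property. Let $U\in C^2(\overline Q)$ and suppose that $\delta:=\|\eta\|+\|h\|_{H^1}+\Loss(U)^{1/2}\le\delta_0$. Then
\[
\|U-q\|_X\le C\delta,\qquad \|U-q-\cS h\|_X\le C\big(\|\eta\|+\Loss(U)^{1/2}+\delta^2\big).
\]
\end{lemma}

\begin{proof}
The error $w=U-q$ solves $\cL w=F[U]-\cN(w)$. Its initial and lateral values differ from $\eta$ and $h$ by at most $\Loss(U)^{1/2}$, in $L^2$ and $H^1$ respectively. By H\"older's inequality and Lemma \ref{lin},
\[
\|w\|_{X_t}\le C_1\big(\delta+\|w\|_{X_t}^2+\|w\|_{X_t}^3\big),\qquad C_1\ge1 .
\]
The left side is continuous in $t$ and is at most $\delta$ at $t=0$. For small $\delta_0$ it therefore never reaches $2C_1\delta$. Lemma \ref{lin} applied to $w-\cS h$ gives the second bound.
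\end{proof}

The lemma also covers exact data, the setting of \cite{PLC}. Take the targets in \eqref{loss} to be the interpolants at $m+1$ Chebyshev points of each segment. Then $\|U-q\|_X\le C(m^2\min(\rho,\rho_0)^{-m}+\Loss(U)^{1/2})$ as soon as the right side is small.

\subsection{Reduction to the free equation}

Define
\[
\Phi(t)=\frac1L\int_0^t\!\int_IV\,dx\,ds .
\]
These real functions are bounded in $C^2[0,T]$, uniformly over $\cA(M)$.

\begin{lemma}\label{gauge}
For every $h\in H^1(0,T)^2$,
\[
\sup_{t\le T}\big\|\big(\cS h-e^{i\Phi}S(e^{-i\Phi}h)\big)(t)\big\|\le C\|h\|_{L^2(0,T)} .
\]
\end{lemma}

\begin{proof}
Put $\tilde h=e^{-i\Phi}h$, $V_1=V-\Phi'$, $W_1=e^{-2i\Phi}W$ and $\cL_1w=Dw+V_1w+W_1\bar w$. The function $\tilde w=e^{-i\Phi}\cS h$ solves $\cL_1\tilde w=0$ with zero initial value and lateral values $\tilde h$. Note that $V_1$ has mean zero in $x$. We must compare $\tilde w$ with $v=S\tilde h$.

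Let $z=i\alpha\int_0^tv\,ds$ and $H=i\alpha\int_0^t\tilde h\,ds$. Integrating \eqref{weak} gives $\alpha v_k=-\lambda_kz_k+\kappa_kH^{(k)}$. This says that $z_{xx}=v$ and that $z$ has lateral values $H$. Hence $z\in Y$, and
\[
Dz=0,\qquad D\bar z=2\alpha\bar v .
\]
The mean of $z_x$ is $(H_L-H_0)/L$, and its other cosine coefficients are $-v_k/(\pi k/L)$. By \eqref{free} their moduli equal $\alpha\sqrt{2/L}\,|\int_0^te^{i\lambda_ks}\tilde h^{(k)}ds|$. The functions $e^{i\lambda_ks}$ are orthogonal on every interval of length $2\pi/\lambda_1$. Bessel's inequality therefore gives
\begin{equation}\label{zb}
\sup_t\|z(t)\|_{H^1(I)}+\|H\|_{H^1(0,T)}\le C\|h\| .
\end{equation}

Now set
\[
a_1=-\frac1{2\alpha}\int_0^xV_1\,dx',\qquad a_2=-\frac{W_1}{2\alpha},\qquad y=a_1z_x+a_2\bar z .
\]
The coefficient $a_1$ vanishes at \emph{both} ends of $I$. We have
\[
D(a_1z_x)=(Da_1)z_x-V_1v,\qquad D(a_2\bar z)=(Da_2)\bar z+2\alpha(a_2)_x\bar z_x-W_1\bar v .
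\]
The second identity is the product rule in $Y$. The first holds in the sense of \eqref{weak} with zero lateral values. To check this, write $(a_1z_x)_k=-\int_Iz\,(a_1e_k)_x\,dx$, differentiate using $z_t=i\alpha v$, and integrate by parts. No boundary term appears, because $a_1$ vanishes at the ends.

The terms containing $v$ cancel in $\cL_1(v+y)$, which leaves
\[
\cL_1(v+y)=G:=(Da_1)z_x+(Da_2)\bar z+2\alpha(a_2)_x\bar z_x+V_1y+W_1\bar y .
\]
Since $\|q\|_Y\le M$, the functions $Da_1$ and $(a_2)_x$ are bounded, and $Da_2$ is bounded in $L^\infty_tL^2_x$. By \eqref{zb}, $\|G(t)\|+\|y(t)\|\le C\|h\|$. The function $v+y$ vanishes initially and has lateral values $\tilde h+a_2\bar H$. The lateral traces of $a_2$ are bounded in $C^1$, so $\|a_2\bar H\|_{H^1}\le C\|h\|$. Lemma \ref{lin} for $\cL_1$ now gives $\|\tilde w-v-y\|_X\le C\|h\|$, and the claim follows.
\end{proof}

\subsection{Nearby exact solutions}

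\begin{lemma}\label{exist}
Let $q\in\cA(M)$. Let $h\in C^2[0,T]^2$ be small, with $h(0)=0$. Then \eqref{nls} has a solution $q^h\in Y$ with initial value $\varphi$ and lateral values $(g_0,g_L)+h$. It depends continuously on $h$, and
\[
\|q^h-q\|_Y\le C\|h\|_{C^2},\qquad \|q^h-q-\cS h\|_X\le C\|h\|_{C^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $Y_t$ be the space $Y$ on $[0,t]$. If $Dw=f\in C^1([0,T];L^2)$ with zero initial and lateral values, differentiating Duhamel's formula gives
\[
\|w\|_{Y_t}\le C\Big(\|f(0)\|+\int_0^t\|f_t\|\,ds\Big).
\]
Moreover $\|\partial_t(Vw+W\bar w)(s)\|\le C\|w\|_{Y_s}$. Subtract $\ell_h$, which vanishes at $t=0$, and iterate. This shows that $\cL w=G$, with zero initial value and lateral values $h$, has a solution with $\|w\|_Y\le C(\|h\|_{C^2}+\|G\|_{C^1_tL^2_x})$. Since $Y$ is an algebra, $\cN$ is locally Lipschitz from $Y$ to $C^1_tL^2_x$, with constant $C\varrho$ on a ball of small radius $\varrho$. The contraction principle solves $\cL w=-\cN(w)$. The last estimate follows from Lemma \ref{lin}.
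\end{proof}

\section{Optimal accuracy for the nonlinear Schr\"odinger equation}

\subsection{Polynomials and resonant frequencies}

Let $\mathbb P_m$ denote the polynomials of degree at most $m$. For $P\in\mathbb P_m$ we use the classical inequalities
\begin{equation}\label{poly}
\|P\|_\infty\le Cm\|P\|,\qquad \|P'\|_{L^r}\le Cm^2\|P\|_{L^r}\ \ (r=2,\infty),\qquad \|\sqrt\omega\,P'\|\le Cm\|P\| .
\end{equation}
On the Bernstein ellipse of parameter $\rho$ one has $|P|\le\rho^m\|P\|_\infty$. A function bounded by $M$ and holomorphic in that ellipse has Chebyshev coefficients at most $2M\rho^{-j}$ \cite{Tre}.

Put $s=T(1-\cos\vartheta)/2$, so that $ds/d\vartheta=\sqrt\omega$ and the Chebyshev polynomials are $\pm\cos j\vartheta$. Let $\lambda>0$ and $f\in C_c^l(0,T)$, and suppose that $|\lambda\sqrt\omega-j|\ge\delta(\lambda+j)$ on the support of $f$. Then $l$ integrations by parts give
\begin{equation}\label{osc}
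\Big|\int_0^\pi f(s)e^{\pm i\lambda s}\cos j\vartheta\,d\vartheta\Big|\le C_{l,\delta}\|f\|_{C^l}(\lambda+j)^{-l}.
\end{equation}

The resonant region is $\Omega=\{(r,s):r>0,\ 0<s<T,\ \lambda_1r^2\sqrt{\omega(s)}<1\}$. For each $s$,
\begin{equation}\label{weyl}
\int_{\{r:(r,s)\in\Omega\}}\kappa_1^2r^2\,dr=\frac{\kappa_1^2}{3\lambda_1^{3/2}}\,\omega(s)^{-3/4}=c_\alpha\,\omega(s)^{-3/4}.
\end{equation}
Define
\[
J_m(\lambda,t)=\sup\Big\{\Big|\int_0^te^{i\lambda s-i\Phi(s)}P(s)\,ds\Big|^2:\ P\in\mathbb P_m,\ \int_0^T|P|^2p\,ds=1\Big\}.
\]

\begin{lemma}\label{var}
Uniformly over $q\in\cA(M)$, as $m\to\infty$,
\[
\sum_{k\ge1}\kappa_k^2\int_0^TJ_m(\lambda_k,t)\,dt\le\big(c_\alpha\cK(p)+o(1)\big)m^{3/2}.
\]
\end{lemma}

\begin{proof}
Every $P$ in the supremum has $\|P\|\le C$, because $\inf p>0$. In particular $J_m\le C$. The phases $\Phi$ form a precompact set in $C[0,T]$. It therefore suffices to treat a sequence $m\to\infty$ along which they converge uniformly, say to $\Phi_\infty$.

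\emph{Pointwise limit.} We claim that if $\lambda/m\to\mu\in(0,\infty)$, then
\begin{equation}\label{pt}
\limsup J_m(\lambda,t)\le\int_0^t\mathbf 1_{\{\mu\sqrt\omega\le1\}}\frac{ds}{p}.
\end{equation}
We may replace $\Phi$ by $\Phi_\infty$, at a cost $o(1)$. By Cauchy--Schwarz, the part of the integral over $\{\mu\sqrt\omega\le1\}$ is at most the square root of the right side of \eqref{pt}. On the open set $\{\mu\sqrt\omega>1\}$, approximate $\mathbf 1_{(0,t)}e^{-i\Phi_\infty}$ in $L^2$ by a smooth function $f$ compactly supported in that set. The $m+1$ Chebyshev coefficients of $P$ are $O(m)$ by \eqref{poly}. Applying \eqref{osc} to $f\sqrt\omega$ with $l=3$ gives $\int fe^{i\lambda s}P\,ds=O(m^{-1})$. The approximation error is arbitrarily small, so \eqref{pt} follows.

\emph{Domination.} Let $\lambda\ge2m$ and $d=T(m/\lambda)^2\le T/4$. The parts of $[0,t]$ within distance $d$ of $0$ or $T$ contribute at most $C\sqrt d$ to the integral. On the rest we integrate by parts. Since $\sup_{[d,T-d]}|P|\le C\|P\|+\int_d^{T-d}|P'|$, this contributes at most
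\[
\frac C\lambda\Big(1+\int_d^{T-d}|P'|\,ds\Big)\le\frac C\lambda\Big(1+\|\sqrt\omega P'\|\Big(\int_d^{T-d}\frac{ds}\omega\Big)^{1/2}\Big)\le C\frac m\lambda\Big(\log\frac\lambda m\Big)^{1/2}.
\]
Thus $J_m(\lambda,t)\le C(m/\lambda)^2\log(\lambda/m)$.

\emph{Summation.} For $r>0$ let $k(r)=\lceil r\sqrt m\,\rceil$. The sum in the lemma, divided by $m^{3/2}$, equals
\[
\int_0^T\!\int_0^\infty\kappa_1^2\,\frac{k(r)^2}{m}\,J_m(\lambda_{k(r)},t)\,dr\,dt .
\]
The integrand is at most $C(1+r)^{-3/2}$, and $\lambda_{k(r)}/m\to\lambda_1r^2$. By the reverse Fatou lemma, \eqref{pt} and \eqref{weyl}, the upper limit is at most $c_\alpha\int_0^T\int_0^t\omega^{-3/4}p^{-1}\,ds\,dt=c_\alpha\cK(p)$.
\end{proof}

\subsection{The fitted data}

Consider the $(b,p)$-design, with $m$ as in \eqref{deg}. Then $m^c\rho^{-m}=o(N^{-1/2})$ for every $c$. The same holds for $m_0$ and $\rho_0$, and $m_0\asymp m$.

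On a lateral side with sample times $t_i$, put $\|P\|_n^2=n^{-1}\sum_i|P(t_i)|^2$. By \eqref{poly}, the elements of a real orthonormal basis of $\mathbb P_m$ in $L^2(p\,ds)$ are bounded by $Cm$. By Hoeffding's inequality, all entries of the empirical Gram matrix are within $m^{-2}$ of those of the identity, except with probability $Cm^2e^{-cN/m^8}$. Let $\mathcal G_1$ be the event that this holds on both sides and, with $m_0$, on the initial segment. On $\mathcal G_1$,
\begin{equation}\label{gram}
\|P\|_n^2=\big(1+O(1/m)\big)\int_0^T|P|^2p\,ds\qquad(P\in\mathbb P_m).
\end{equation}

By linearity of least squares, $h=h^{\rm b}+h^{\rm n}$ and $\eta=\eta^{\rm b}+\eta^{\rm n}$, where the first terms are the errors for $\sigma=0$. Let $P_*$ be the Chebyshev truncation of a lateral trace $g$. The noiseless fit differs from $P_*$ by at most $\|g-P_*\|_\infty\le C\rho^{-m}$ in the norm $\|\cdot\|_n$. With \eqref{gram} and \eqref{poly} this gives, on $\mathcal G_1$,
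\begin{equation}\label{bias}
\|h^{\rm b}\|_{C^3}+\|\eta^{\rm b}\|_{C^1}=o(N^{-1/2}).
\end{equation}

Given a design in $\mathcal G_1$, each component of $h^{\rm n}$ has the form
\begin{equation}\label{noise}
\frac\sigma{\sqrt n}\sum_{j=0}^m\gamma_jP_j ,
\end{equation}
where the $P_j$ are orthonormal for $\|\cdot\|_n$ and the $\gamma_j$ are independent standard complex Gaussians. The two components are independent, and $\eta^{\rm n}$ has the same form. Hence
\begin{equation}\label{l2}
\E\,\mathbf 1_{\mathcal G_1}\big(\|h^{\rm n}\|^2+\|\eta^{\rm n}\|^2\big)\le Cm/N .
\end{equation}
Let $\mathcal G\subset\mathcal G_1$ be the event that, in addition, $\sum_j|\gamma_j|^2\le m^2$ on all three segments. Since $\E e^{|\gamma_j|^2/2}=2$ and $m\asymp\log N$, the probability of $\mathcal G^c$ is smaller than every power of $1/N$. On $\mathcal G$, \eqref{poly} gives
\begin{equation}\label{small}
\|h\|_{H^1}+\|\eta\|_{H^1}\le C\delta_N,\qquad \|h\|_{C^3}\le Cm^8N^{-1/2},\qquad \delta_N:=m^3N^{-1/2}.
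\end{equation}

\subsection{Accepted networks exist}

\begin{lemma}\label{net}
For large $N$, on $\mathcal G$, there is an accepted $\tanh$ network with one hidden layer. If $q$ is real analytic on $\overline Q$ and $N\ge N_0(q)$, then $(\log N)^c$ neurons suffice, with an absolute constant $c$.
\end{lemma}

\begin{proof}
Let $K=m^{16}$, and let $\Pi$ be the projection onto $e_1,\dots,e_K$. Define $w=\ell_h+w^K$, with $w^K$ in the range of $\Pi$, by the Galerkin system
\[
\Pi\cL w=0,\qquad w^K(0)=\Pi(\eta-\ell_h(0)).
\]
The norm $(\sum_kk^{1/2}|f_k|^2)^{1/2}$ is equivalent to that of $H^{1/4}(I)$, and multiplication by a $C^1$ function is bounded in it \cite{LM}. Gronwall's inequality in this norm and \eqref{small} give $\sup_t\|w(t)\|_{H^{1/4}}\le C\delta_N$, with $C$ independent of $K$. Since
\[
\cL w=(1-\Pi)(i\partial_t\ell_h+Vw+W\bar w),
\]
we obtain
\[
\|\cL w\|_{L^2(Q)}+\|w(0)-\eta\|\le CK^{-1/4}\delta_N=o(N^{-1/2}).
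\]
Also $\|w\|_\infty\le CK^{1/2}\delta_N$, so $\|\cN(w)\|_\infty=o(N^{-1/2})$. The lateral values of $q+w$ are exactly $\hat g=(\hat g_0,\hat g_L)$. Therefore $\Loss(q+w)=o(1/N)$.

Next we replace $q+w$ by a polynomial. On bounded sets, $\Loss^{1/2}$ is Lipschitz for the norm of $C^2(\overline Q)$. It is also continuous in $Y$ among functions with fixed lateral values. The function $q+w-\ell_{\hat g}$ lies in $Y$ and vanishes laterally. It is therefore a limit in $Y$ of finite sine sums with smooth coefficients in $t$, and these are $C^2$ limits of polynomials. So some polynomial has loss $o(1/N)$.

If $q$ is analytic, we can bound the degree, with constants that depend on $q$. A polynomial of degree $O(\log N)$ approximates $q$ within $1/N$ in $C^2$. Differentiating the Galerkin system twice and using \eqref{small} gives $\|w\|_{C^3}\le Cm^{c_1}N^{-1/2}$, with $c_1$ absolute. The simultaneous Jackson theorem \cite{BBL} provides a polynomial of degree $d$ within $C\|w\|_{C^3}/d$ of $w$ in $C^2$. Degree $d=\lceil m^{c_1+1}\rceil$ thus suffices.

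Finally we follow \cite{Pin}. A polynomial of degree $d$ in $(x,t)$ is a sum of $d+1$ univariate polynomials of degree at most $d$ in the variables $\zeta=x+jt$, $0\le j\le d$. Choose $\theta_0$ at which no derivative of $\tanh$ vanishes. As $\epsilon\to0$, the finite differences of $\tanh(\theta_0+l\epsilon\zeta)$ in $l=0,\dots,d$, suitably normalized, converge in $C^2$ to $1,\zeta,\dots,\zeta^d$. So the polynomial is a $C^2$ limit of networks with $(d+1)^2$ neurons, and one of them has loss below $1/N$. Its $L^2$ norm is at most $C$ by Lemma \ref{stab}, so it is accepted.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

On $\mathcal G$ the estimator is an accepted network, and Lemma \ref{stab} applies with $\delta\le C\delta_N$. Combine it with Lemma \ref{lin} for $\cS h^{\rm b}$, with \eqref{bias}, and with Lemma \ref{gauge} for $\cS h^{\rm n}$. This gives
\[
\|\hat q-q\|_{L^2(Q)}\le\|S(e^{-i\Phi}h^{\rm n})\|_{L^2(Q)}+C\big(\|h^{\rm n}\|+\|\eta^{\rm n}\|+N^{-1/2}\big).
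\]
By \eqref{l2}, the second term has mean square $O(m/N)$ on $\mathcal G$.

For the first term, condition on a design in $\mathcal G_1$. A linear functional $\Lambda$ of the polynomial \eqref{noise} has variance $(\sigma^2/n)\sup_P|\Lambda P|^2/\|P\|_n^2$. The two sides are independent. So \eqref{free}, \eqref{gram} and Lemma \ref{var} give
\[
\E\,\mathbf 1_{\mathcal G_1}\|S(e^{-i\Phi}h^{\rm n})\|^2_{L^2(Q)}\le(1+o(1))\frac{2\sigma^2}n\sum_k\kappa_k^2\int_0^TJ_m(\lambda_k,t)\,dt\le\Big(\frac{4c_\alpha\cK(p)}b+o(1)\Big)\frac{\sigma^2m^{3/2}}N .
\]
On $\mathcal G^c$ the squared error is at most $CN^2$, which contributes $o(1/N)$. Since $\sigma^2m^{3/2}/N\sim\cR_N$, Minkowski's inequality proves the bound. The statement on the number of neurons follows from Lemma \ref{net}. \qed

\subsection{Proof of Theorem \ref{main}(b)}

In this subsection $\cS$ and $\Phi$ belong to $q_*$, and we take the slightly smaller degree
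\[
m=\Big\lfloor\frac{\log N-\sqrt{\log N}}{2\log\rho}\Big\rfloor .
\]
Then $m^c\rho^mN^{-1/2}\to0$ for every $c$, and again $\sigma^2m^{3/2}/N\sim\cR_N$.

Fix a real function $\psi\in C_c^\infty(\Omega)$, not identically zero, and an integer $j_0$. Constants may now depend on both. Let $(\chi_j)_{j\ge1}$ be the orthonormal cosine basis of $L^2(0,T)$, and put
\[
Z_j(s)=\int_s^T\chi_j\,dt,\qquad \Theta=\sum_{j\le j_0}Z_j^2 .
\]
By Parseval's identity, $\Theta(s)$ increases to $T-s$ as $j_0\to\infty$.

\emph{Resonant perturbations.} Let $r_k=k/\sqrt m$. We use indices $\nu=(k,j,\epsilon)$ with $\psi(r_k,\cdot)\not\equiv0$, $j\le j_0$ and $\epsilon\in\{1,i\}$. There are $O(\sqrt m)$ of them. Define
\[
f_\nu(s)=\epsilon\,r_k\,\psi(r_k,s)Z_j(s)\,e^{i\Phi(s)-i\lambda_ks},\qquad
d_\nu(x,t)=i\epsilon\,e^{i\Phi(t)-i\lambda_kt}\chi_j(t)e_k(x).
\]
The $d_\nu$ are orthonormal for the real inner product $\langle f,g\rangle=\operatorname{Re}\int_Qf\bar g$.

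On the support of $f_\nu$ we have $\lambda_k\sqrt\omega\le(1-\delta)m$ for a fixed $\delta>0$, and $\lambda_k\le Cm$. By \eqref{osc} with $l=2$, the Chebyshev coefficient of $f_\nu$ of order $j'>m$ is $O(j'^{-2})$. Truncate the series and subtract the value at $0$. This gives $\tilde f_\nu\in\mathbb P_m$ with $\tilde f_\nu(0)=0$ and $\|\tilde f_\nu-f_\nu\|_\infty\le C/m$. Put $h_\nu=(\tilde f_\nu,-(-1)^k\tilde f_\nu)$, so that $h_\nu^{(k)}=2\tilde f_\nu$. By Lemma \ref{gauge} and \eqref{free},
\[
A_\nu:=\langle\cS h_\nu,d_\nu\rangle=2\kappa_1\sqrt m\;r_k^2\int_0^TZ_j^2\,\psi(r_k,s)\,ds+O(1).
\]
Summing over $\nu$ produces Riemann sums in $r$, and we find
\begin{align}
\sum_\nu A_\nu&=4\kappa_1m\,(A+o(1)),\qquad A=\iint r^2\,\Theta\,\psi\,dr\,ds,\label{sumA}\\
\sum_\nu|\tilde f_\nu(s)|^2&\le2\sqrt m\,(B(s)+o(1)),\qquad B(s)=(T-s)\int r^2\psi(r,s)^2\,dr.\label{sumB}
\end{align}
The second estimate is uniform in $s$.

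\emph{The prior.} Let $a=mN^{-1/2}$. Take independent real variables $\theta_\nu$ with density $a^{-1}\cos^2(\pi\theta/2a)$ on $[-a,a]$, and put $h^\theta=\sum_\nu\theta_\nu h_\nu$. Then $\|h^\theta\|_\infty\le Cm^{3/2}N^{-1/2}$. Hence $\|h^\theta\|_{C^2}\le Cm^6N^{-1/2}$, and $h^\theta\to0$ uniformly on the ellipse of parameter $\rho$. For large $N$, Lemma \ref{exist} gives exact solutions $q^\theta\in\cU$ with the same initial value as $q_*$ and
\begin{equation}\label{rem}
\|q^\theta-q_*-\cS h^\theta\|_{L^2(Q)}\le Cm^{12}/N .
\end{equation}
The observations of $q^\theta$ are exactly affine in $\theta$.

\emph{The information bound.} Let $\Sigma_\nu$ be the derivative in $\theta_\nu$ of the logarithm of the joint density of $\theta$ and the data. The rule that selects the points does not involve $\theta$. So $\Sigma_\nu$ is the score of the prior plus $(2/\sigma)\sum_i\operatorname{Re}(\overline{h_\nu(z_i)}\,\xi_i)$, where $h_\nu=0$ on the initial segment. The summands are martingale differences, even for adaptive designs. Therefore
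\[
\E\Sigma_\nu^2=\frac{\pi^2}{a^2}+\frac2{\sigma^2}\sum_i\E|h_\nu(z_i)|^2 .
\]
By \eqref{sumB},
\begin{equation}\label{info}
\sum_\nu\E\Sigma_\nu^2\le\frac{4N\sqrt m}{\sigma^2}\,(\bar B+o(1)).
\end{equation}
Here $\bar B=b\int_0^TBp\,ds$ for the $(b,p)$-design, and $\bar B=\sup_sB(s)$ for an arbitrary design.

Let $\tilde q$ be an estimator with finite risk, and put $\Delta=\tilde q-q_*-\cS h^\theta$. Integration by parts in $\theta_\nu$, as in the van Trees inequality \cite{GL}, gives $\E[\langle\Delta,d_\nu\rangle\Sigma_\nu]=A_\nu$. Sum over $\nu$, and apply the inequalities of Cauchy--Schwarz and Bessel. With \eqref{sumA} and \eqref{info} we get
\[
\E\|\Delta\|^2_{L^2(Q)}\ge\frac{(\sum_\nu A_\nu)^2}{\sum_\nu\E\Sigma_\nu^2}\ge\Big(\frac{4\kappa_1^2A^2}{\bar B}-o(1)\Big)\frac{\sigma^2m^{3/2}}N .
\]
The remainder \eqref{rem} is negligible, and the supremum over $\cU$ dominates the average over the prior. So the lower limit in (b) is at least $4\kappa_1^2A^2/\bar B$. We now let $j_0\to\infty$, which replaces $\Theta$ by $T-s$ in $A$.

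\emph{Choice of $\psi$.} For the $(b,p)$-design let $\psi\to1/p$ in $L^2(\Omega;r^2(T-s)p\,dr\,ds)$. By \eqref{weyl}, both $\kappa_1^2A$ and $\kappa_1^2\bar B/b$ tend to $c_\alpha\cK(p)$. This gives the bound $4c_\alpha\cK(p)/b$.

For an arbitrary design let $\psi$ increase to $1/p_*$ on $\Omega$, with $\psi\ge0$. Then $\kappa_1^2A\to c_\alpha\cK(p_*)$, while for every $s$
\[
\kappa_1^2B(s)\le c_\alpha\frac{(T-s)\,\omega(s)^{-3/4}}{p_*(s)^2}=c_\alpha\cK(p_*).
\]
This gives the bound $4c_\alpha\cK(p_*)$. \qed

\subsection{Proof of Theorem \ref{main}(c)}

For $0<\epsilon<1$ take $b=1-\epsilon$ and $p=(1-\epsilon)p_*+\epsilon/T$. Then $\cK(p)/b\le(1-\epsilon)^{-2}\cK(p_*)$. Apply (a), and let $\epsilon\to0$ slowly enough with $N$. The resulting network estimators have worst-case risk at most $(4c_\alpha\cK(p_*)+o(1))\cR_N$ on $\cA(M)$. Part (b) gives the matching lower bound on $\cU\subset\cA(M)$, and \eqref{pstar} evaluates the constant. \qed

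\section{Soliton solutions and breather solution of the nonlinear Schr\"odinger equation}

Every solution that is real analytic on $\overline Q$ belongs to $\cA(M')$ for some $\rho,\rho_0>1$ and some $M'$. All parts of Theorem \ref{main} then apply to it, including the bound on the number of neurons. A translation of the rectangle changes nothing.

Take $\alpha=1$ and $\beta=2$. The multi-soliton with distinct eigenvalues $\zeta_j$ in the upper half-plane is a quotient of determinants whose entries are real analytic in $(x,t)$ \cite{Yang,PLC}. The matrix in the denominator has entries
\[
\frac{v_j^*v_k}{\bar\zeta_j-\zeta_k}=i\int_0^\infty\big(v_je^{i\zeta_js}\big)^*\big(v_ke^{i\zeta_ks}\big)\,ds,
\]
with nonzero vectors $v_j(x,t)\in\mathbb C^2$. It is $i$ times the Gram matrix of linearly independent functions, so it is invertible. The theorem therefore covers any number of solitons, and also the breathers obtained when eigenvalues share their real part.

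As an example, consider the soliton $q=2\operatorname{sech}(2x+8t)e^{-2ix+i}$ on $[-5,5]\times[-\frac12,\frac12]$ from \cite{PLC}. The poles of its lateral traces have $|\operatorname{Re}t|=5/4$. Those of its initial trace have $|\operatorname{Im}x|\ge\pi/4$. So $\rho=4$ and $\rho_0=1.1$ are admissible. Since $\mathrm B(5/8,9/8)^2\approx2.161$, the local minimax risk in this class is asymptotic to $C_*\sigma^2(\log N)^{3/2}/N$ with $C_*\approx0.40$.

\section{Rogue wave solutions of the nonlinear Schr\"odinger equation}

Take $\alpha=\frac12$ and $\beta=1$. The rogue waves of every order are $e^{it}$ times rational functions with no real singularities \cite{OY}, so Theorem \ref{main} applies to all of them. The first-order wave is
\[
q=\Big(1-\frac{4(1+2it)}{1+4x^2+4t^2}\Big)e^{it}.
\]
On the rectangle $[-2,2]\times[-\frac32,\frac32]$ of \cite{PLC}, its lateral traces have poles at $t=\pm i\sqrt{17}/2$, and its initial trace has poles at $x=\pm i\sqrt{10}/2$. So $\rho=3$ and $\rho_0=2$ are admissible, and the corresponding constant is $C_*\approx2.07$.

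For given $\alpha$, $T$ and $\rho$, the constant is the same near a rogue wave of any order as near the zero solution. Modulational instability enters only through the constants of Lemmas \ref{lin}--\ref{exist}, and these multiply terms of lower order.

The theorem also measures the effect of the sampling scheme. For uniformly distributed times, $\cK(1/T)=T^{3/2}\mathrm B(1/4,5/4)$. With a fraction $b$ of the points on the lateral sides, the best possible risk then exceeds the optimum by the asymptotic factor
\[
\frac{\mathrm B(1/4,5/4)}{b\,\mathrm B(5/8,9/8)^2}\approx\frac{1.72}b .
\]
The grid in \cite{PLC} has $513$ initial nodes and $2\times401$ lateral nodes. These proportions give $b\approx0.61$ and a factor of about $2.8$. By Theorem \ref{main}(b), no change of architecture or training can recover this factor. Only a change of the sampling points can.

\section{Conclusion}

We have found the exact asymptotic accuracy with which a solution of the NLS equation can be recovered from noisy analytic initial-boundary data. A network trained on the loss \eqref{loss} attains it, and no other method or adaptive sampling rule does better. This settles, in the asymptotic minimax sense, the questions of noise and of sample size raised in \cite{PLC}. It does so for multi-solitons, breathers and rogue waves of every order. Asymptotically, almost all measurements should be taken on the lateral sides, at times distributed according to \eqref{pstar}.

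The result has several limits. It applies to any training procedure that reaches the tolerance $1/N$, and we have shown that small networks reach it. We have not shown that L-BFGS or gradient descent finds them, and we give no bound on their weights. The expansion parameter is $\log N$, so terms of lower order that depend on the wave may dominate for moderate $N$. The lower bound concerns a neighborhood of the wave, and it does not apply when the wave is known to lie in a finite-dimensional family. Finally, the degrees of the fitted polynomials use $\rho$ and $\rho_0$. Adaptation to these parameters, other boundary conditions and the derivative NLS equation remain to be studied.

\end{document}
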